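\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algorithm}[theorem]{Algorithm}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathsf{op}}
\newcommand{\trim}{\mathsf{trim}}
\newcommand{\vAMP}{v_{\mathrm{AMP}}}
\newcommand{\tx}{\widetilde x}
\newcommand{\ty}{\widetilde y}
\newcommand{\tz}{\widetilde z}
\newcommand{\tl}{\widetilde\lambda}
\newcommand{\oS}{\overline S}

\title{Short, deterministic robust approximate message passing\\ for planted spike models}
\author{Claude}
\date{Autonomous unpublished manuscript}

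\begin{document}
\maketitle

\begin{abstract}
Let $X$ be an $n\times n$ Gaussian matrix with a rank-one spike, and let an adversary overwrite an $\eps n\times\eps n$ principal minor. Ivkov and Schramm showed that, for two broad classes of approximate message passing (AMP) iterations, the output of AMP on $X$ can be recovered from the corrupted matrix with relative error $\widetilde O(\sqrt\eps)$. We give a short proof of their theorem in which the matrix is never cleaned or filtered. A spectral initialization is found by a walk inside the cube $[-1,1]^n$. AMP is then run on the corrupted matrix itself, discarding at most $\eps n$ entries of each iterate. The algorithm is deterministic, and the error bounds are slightly better than the original ones.
\end{abstract}

\tableofcontents

\section{Introduction}

A basic task in high-dimensional statistics is to estimate a structured vector $v$ from a matrix $X$ that equals a multiple of $vv^\top$ plus noise. Approximate Message Passing (AMP) does this by alternating multiplication by $X$ with a coordinate-wise ``denoiser'' that encodes the structure of $v$. For many such problems it is the most accurate efficient method known; see~\cite{FVRS22,MV21}. Like power iteration, however, AMP can be derailed by changing a few entries of $X$.

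Ivkov and Schramm have studied how to repair this when the changes lie in a small principal minor. For matrices with no spike, they simulated AMP first by semidefinite programs~\cite{IS24} and then by a spectral method that deletes rows and columns until the operator norm is bounded~\cite{IS25}. In~\cite{IS26} they treat the spiked model. That proof starts from the same deletion procedure and adds a second randomized filter to recover the top eigenvector. To analyze the filter, it shows that the top eigenvector of every large corrupted submatrix is delocalized away from the corruption, using a resolvent identity and a union bound over subsets, eigenvalues and nets.

Here we prove the main theorem of~\cite{IS26} without either procedure. Randomness enters only through standard properties of the uncorrupted matrix and its AMP iterates. Every step that involves the adversary is elementary linear algebra.

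\subsection{Setup \& Definitions}

We write $\|\cdot\|$ for the Euclidean norm, and $x_U$ for the vector $x$ with its entries outside $U\subseteq[n]$ set to zero. ``With high probability'' means with probability $1-o(1)$ as $n\to\infty$, with the model and the AMP iteration held fixed. Constants in $O(\cdot)$ are absolute. The definitions below follow~\cite{IS26}.

\subsubsection{Spiked matrix model}

\begin{definition}[Spiked Gaussian matrix]
Fix $\lambda\ge1/\sqrt2$ and a random variable $V$ with $\E V^2=1$. We assume that $V$ is $\sigma$-subgaussian, meaning $\E|V-\E V|^p\le\sigma^pp^{p/2}$ for all integers $p\ge1$, where $\sigma\ge1$.\footnote{The normalization $\sigma\ge1$ is implicit in~\cite{IS26}, where $\sigma$ also bounds the Gaussian part of an iterate. Without it, $V\equiv1$ and $\sigma=0$ would promise zero error. When $\E V=0$, we have $\sigma\ge1/\sqrt2$ automatically.} Let
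\[X=\tfrac\lambda n\,vv^\top+G,\]
where $v$ has i.i.d.\ entries distributed as $V$, and $G$ is an independent GOE matrix. That is, $G$ is symmetric, with independent entries $N(0,1/n)$ above the diagonal and $N(0,2/n)$ on it.
\end{definition}

Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $X$, and let $\varphi$ be a top unit eigenvector with $\langle\varphi,v\rangle\ge0$. Put $\tl=\lambda+1/\lambda$.

\subsubsection{Approximate Message Passing}

\begin{definition}[AMP iteration]
Given Lipschitz denoisers $f_0,\dots,f_{T-1}:\R\to\R$, applied coordinate-wise, AMP computes
\begin{equation}\label{eq:amp}
x^{t+1}=f_t(\tx^t)\quad(0\le t<T),\qquad \tx^t=Xx^t-b_{t-1}x^{t-1}\quad(1\le t<T),
\end{equation}
and outputs $\vAMP(X)=x^T$. In the \emph{constant start}, $\tx^0$ is a fixed nonzero multiple of $\vec1$ and $x^0=0$. In the \emph{spectral start}, which requires $\lambda>1$, we have $\tx^0=\lambda\sqrt n\,\varphi$ and $x^0=\tx^0/\lambda$.
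\end{definition}

As in the proofs of~\cite{IS25,IS26}, the Onsager coefficient $b_t$ is the deterministic limit of $\frac1n\sum_if_t'(\tx^t_i)$; see~\cite[Remark 2.4]{FVRS22}. In particular, $|b_t|$ is at most the Lipschitz constant of $f_t$.

\begin{definition}[Expanding iteration]
Let $L\ge1$ and $0<c_1,c_2\le1$. The iteration is \emph{$(L,c_1,c_2)$-expanding} if every $f_t$ is $L$-Lipschitz with $f_t(0)=0$, and with high probability
\[\|x^{t+1}\|\ge c_1\|\tx^t\|\quad(0\le t<T),\qquad \|x^{t+1}\|\ge c_2\lambda\|x^t\|\quad(1\le t<T).\]
\end{definition}

\begin{definition}[Controlled iteration]
Let $B,c_1,c_2\ge1$, and let $\mu_t$ be the signal strength from Fact~\ref{fact:se}. The iteration is \emph{$(B,c_1,c_2)$-controlled} if the following hold for all $t<T$.
\begin{itemize}[noitemsep]
\item $|f_t|\le B$, and $f_t$ is $B^2\lambda$-Lipschitz.
\item If $\lambda\ge4$, then $\mu_t\ge\lambda/2$, and $f_t$ is $(c_1/\lambda)$-Lipschitz on $I_a=[\mu_ta-\mu_t/5,\ \mu_ta+\mu_t/5]$ for each $a$ in the support of $V$.
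\item With high probability, $c_2\|x^T\|^2\ge n$.
\end{itemize}
\end{definition}

The motivating examples in~\cite{IS26} are non-negative PCA for the first class, and $\mathbb Z_2$ synchronization and sparse PCA for the second.

\subsubsection{Corruption model}

\begin{definition}[Principal minor corruption]
A matrix $Y$ is an \emph{$\eps$-principal minor corruption} of $X$ if $Y-X$ vanishes outside $S\times S$ for some $S\subseteq[n]$ with $|S|\le\eps n$.
\end{definition}

We set $m=\lfloor\eps n\rfloor$ and enlarge $S$ so that $|S|=m$. The algorithm is given $Y$, $\eps$, $\lambda$, $\sigma$ and the description of the iteration. We allow any $n^{-1/2}\le\eps\le1/3$. The main case is that of constant $\eps$, and Appendix~\ref{app} is needed only when $\eps$ depends on $n$.

\subsection{Results}

Let $\kappa=\tl/(\tl-2)$ be the inverse relative spectral gap. For the constant start no eigenvector is needed, and we set $\kappa=1$ instead.

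\begin{theorem}[Main theorem; cf.~\cite{IS26}]\label{thm:main}
Fix a $T$-step AMP iteration that is expanding or controlled. There is a deterministic algorithm running in time $O(\eps n^4)$ such that, with high probability, its output $\hat v(Y)$ satisfies the following for every $\eps$-principal minor corruption $Y$ of $X$.
\begin{itemize}
\item If the iteration is $(L,c_1,c_2)$-expanding, then
\[\|\hat v(Y)-\vAMP(X)\|^2\le O(L/c_2)^{2T}\,c_1^{-2}\cdot\kappa^3\sigma^2\eps\log\tfrac1\eps\cdot\|\vAMP(X)\|^2.\]
\item If the iteration is $(B,c_1,c_2)$-controlled, then
\[\|\hat v(Y)-\vAMP(X)\|^2\le O(B^4c_1)^{2T}\,c_2\cdot\kappa^3\sigma^2\eps\log^{2T+1}\tfrac1\eps\cdot\|\vAMP(X)\|^2.\]
\end{itemize}
\end{theorem}

The leading factors in~\cite{IS26} are the larger quantities $O(L^3/(c_1c_2^2))^{2T}$ and $O(B^5c_1)^{2T}c_2$. The factor $\kappa^3$ is suppressed in the informal statement there, but it enters the formal theorems through the initialization error. It comes from the next bound, which we also reprove, without assuming $\E V=0$.

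\begin{theorem}[Robust PCA; cf.~\cite{IS26}]\label{thm:pca}
Let $\lambda>1$ and $\kappa=\tl/(\tl-2)$. There is a deterministic algorithm running in time $O(\eps n^4)$ that, with high probability, maps every $\eps$-principal minor corruption of $X$ to a unit vector $\hat\varphi$ with
\[\langle\hat\varphi,\varphi\rangle^2\ge1-O\big(\kappa^3\sigma^2\eps\log\tfrac1\eps\big).\]
\end{theorem}

\begin{remark}[Signs]\label{rem:sign}
Replacing $v$ by $-v$ does not change $X$, so in general no algorithm can determine the sign of $\varphi$. For the spectral start, Theorem~\ref{thm:main} is therefore understood with the sign of $\hat\varphi$ matched to that of $\varphi$, as it implicitly is in~\cite{IS26}. Equivalently, one runs both signs and one of the two outputs is accurate. For odd denoisers the two outputs are negatives of each other. If $\E V\ne0$ and $\eps$ is small enough, the right sign is the one for which $\langle\hat\varphi,\vec1\rangle\,\E V>0$.
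\end{remark}

\subsection{Discussion}

Several parts of our argument come from~\cite{IS26}. These are the plan of approximating the start and then propagating the error, the derivation of delocalization from state evolution, and the case split on $\lambda$ for controlled iterations. That paper also observes that a bounded denoiser limits the damage done by the corrupted rows. We extend this observation to unbounded denoisers, so that one recursion serves both classes, and we replace the robust PCA algorithm and its analysis entirely.

The tools we bring in are also old. Trimming is classical in robust statistics. Our use of it resembles the thresholding of residuals in~\cite{BJK15}, and the clipping that~\cite{IS25} applies after cleaning the matrix. Walking in a cube and freezing the coordinates that reach the boundary is the method of Beck and Fiala~\cite{BF81} (see also~\cite{LM15}), and we orient each step as in pipage rounding~\cite{AS04}. We do not know of an earlier use of such a walk for robust eigenvector recovery. The appendix adapts the leave-one-out method, developed for AMP in~\cite{BHX23}.

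In~\cite{IS26} there is also a slower, semidefinite algorithm for robust PCA with $\kappa$ in place of $\kappa^3$. It plays no part in the main theorem, and we do not reprove it.

\subsection{Technical Overview}

We use just two properties of the corruption. For all vectors $u$ and $w$,
\begin{equation}\label{eq:clean}
(Yu)_{\oS}=(Xu)_{\oS},\qquad\text{and}\qquad Yw=Xw\ \text{ if }w_S=0.
\end{equation}
Neither involves the size of $Y-X$, which is why no cleaning is needed.

\paragraph{Robust PCA.}
We look for a vector $u$ with $Yu\approx\tl u$ that has little mass on $S$. By the first property, such a vector must be nearly parallel to $\varphi$. We do not know $S$, but it is enough to find $u\in[-1,1]^n$ with far more than $\eps n$ entries equal to $\pm1$. To do so, we start at $0$, move along an approximate eigenvector until some coordinate reaches $\pm1$, freeze that coordinate, and repeat. By the second property we never get stuck: erasing $S$ and the frozen coordinates from $\varphi$ always leaves an approximate eigenvector of $Y$.

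\paragraph{Expanding and controlled iterations.}
By the first property, multiplying by $Y$ in place of $X$ spoils at most $m$ entries. A bounded denoiser makes these entries harmless. For an unbounded denoiser we first erase the $m$ largest entries. Each spoiled entry that survives can then be charged to an unspoiled entry, at least as large, that was erased.

\section{Preliminaries}

\subsection{Spiked matrices and state evolution}

We quote two standard facts about the uncorrupted model. Both are also taken as known in~\cite{IS26}.

\begin{fact}[Spectrum; {\cite{CDF09}, \cite[Theorem 2.7]{KY13}}]\label{fact:spec}
With high probability, the following hold. If $\lambda\le1$, then $\|X\|_\op=2+o(1)$. If $\lambda>1$, then $\|X\|_\op=\lambda_1$, $|\lambda_1-\tl|\le n^{-1/4}$, and $\lambda_2\le2+o(1)$. In both cases $\|X\|_\op\le3\lambda$, since $\lambda\ge1/\sqrt2$.
\end{fact}

\begin{fact}[State evolution; {\cite[Theorem 3.1 and Proposition 3.4]{FVRS22}, \cite[Theorem 1]{MV21}}]\label{fact:se}
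Assume, as usual, that the denoisers are non-constant and that their derivatives are continuous almost everywhere. For $t\ge1$, the limits in probability $\mu_t=\lim\frac\lambda n\langle v,x^t\rangle$ and $\sigma_t^2=\lim\frac1n\|x^t\|^2$ exist. Let $Z\sim N(0,1)$ be independent of $V$. Then
\[\frac1n\sum_{i=1}^n\psi(\tx^t_i,v_i)\longrightarrow\E\,\psi(\mu_tV+\sigma_tZ,\,V)\quad\text{in probability}\]
for every $\psi:\R^2\to\R$ satisfying $|\psi(p)-\psi(q)|\le C(1+\|p\|+\|q\|)\|p-q\|$ for some $C$. For the spectral start this also holds at $t=0$, with $\mu_0=\sqrt{\lambda^2-1}$ and $\sigma_0=1$.
\end{fact}

\subsection{Delocalized vectors}

For a sufficiently large absolute constant $C_0\ge400$, define
\[\|x\|_{(m)}=\max_{|U|\le m}\|x_U\|,\qquad \alpha=C_0\,\sigma^2\eps\log\tfrac1\eps.\]

\begin{lemma}[Delocalization]\label{lem:deloc}
Let $\eps$ be constant. With high probability:
\begin{enumerate}[label=(\alph*),noitemsep]
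\item if $\lambda>1$, then $\|\varphi\|_{(m)}\le\sqrt\alpha$;
\item if the iteration is expanding, then $\|\tx^t\|_{(m)}\le\sqrt\alpha\,\|\tx^t\|$ for all $0\le t<T$.
\end{enumerate}
\end{lemma}

\begin{proof}
The bound is clear for multiples of $\vec1$. So let $z$ be $\lambda\sqrt n\varphi$ or an iterate $\tx^t$ with $t\ge1$, and let $W=\mu_tV+\sigma_tZ$ be its limit in Fact~\ref{fact:se}. Then $\frac1n\|z\|^2\to\E W^2$. This limit is positive; in case (b), use $L\|\tx^t\|\ge\|x^{t+1}\|\ge c_1(c_2\lambda)^t\|\tx^0\|$.

By Minkowski's inequality, $(\E|W|^p)^{1/p}\le(2|\mu_t|+\sigma_t)\sigma\sqrt p\le3\sigma\sqrt{p\,\E W^2}$. Summing the exponential series gives $\E e^{W^2/s^2}\le2$ for $s^2=100\sigma^2\E W^2$. Take $\theta=s^2\log\frac1\eps$, so that $\E(W^2-\theta)_+\le s^2\,\E e^{(W^2-\theta)/s^2}\le2\eps s^2$. Then
\[\frac1n\|z\|_{(m)}^2\le\eps\theta+\frac1n\sum_i(z_i^2-\theta)_+\ \longrightarrow\ \eps\theta+\E(W^2-\theta)_+\le3s^2\eps\log\tfrac1\eps<\alpha\,\E W^2.\qedhere\]
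\end{proof}

\section{Robust Planted AMP Without Cleaning}

Suppose we are given a vector $\ty^0$ with $\|\ty^0-\tx^0\|^2\le\eta\|\tx^0\|^2$. For the constant start we take $\ty^0=\tx^0$ and $\eta=0$. Let $\trim(z)$ be $z$ with its $m$ entries of largest magnitude set to zero, with ties broken by index.

\begin{algorithm}[AMP on the corrupted matrix]\label{alg:amp}\leavevmode

\noindent\textbf{Input:} The matrix $Y$ and the vector $\ty^0$.

\noindent\textbf{Operation:} Let $y^0=0$ for the constant start and $y^0=\ty^0/\lambda$ for the spectral start. For the same ranges of $t$ as in~\eqref{eq:amp}, compute
\[y^{t+1}=\begin{cases}f_t(\trim(\ty^t))&\text{(expanding case)},\\ f_t(\ty^t)&\text{(controlled case)},\end{cases}\qquad \ty^t=Yy^t-b_{t-1}y^{t-1}.\]

\noindent\textbf{Output:} The vector $y^T$.
\end{algorithm}

This takes time $O(Tn^2)$. The next two statements correspond to Theorems 3.1 and 3.2 of~\cite{IS26}. Each holds with high probability, simultaneously for all $Y$ and $\ty^0$.

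\begin{theorem}[Expanding iterations]\label{thm:exp}
If the iteration is $(L,c_1,c_2)$-expanding and $\eps$ is constant, then
\[\|y^T-x^T\|^2\le(14L/c_2)^{2T}c_1^{-2}\max(\alpha,\eta)\,\|x^T\|^2.\]
If $\eps$ depends on $n$, the same holds with $O(\kappa\alpha)$ in place of $\alpha$.
\end{theorem}

\begin{theorem}[Controlled iterations]\label{thm:con}
If the iteration is $(B,c_1,c_2)$-controlled, then
\[\|y^T-x^T\|^2\le\big(10^4B^4c_1\log\tfrac1\eps\big)^{2T}c_2\max(\eps,\eta)\,\|x^T\|^2.\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the constant start, $\eta=0$. For the spectral start, take $\ty^0=\lambda\sqrt n\,\hat\varphi$, with $\hat\varphi$ from Theorem~\ref{thm:pca} and $\langle\hat\varphi,\varphi\rangle\ge0$ as in Remark~\ref{rem:sign}. Then we may take $\eta=\|\hat\varphi-\varphi\|^2\le2(1-\langle\hat\varphi,\varphi\rangle^2)=O(\kappa^3\alpha)$. Now apply Theorem~\ref{thm:exp} or Theorem~\ref{thm:con}.
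\end{proof}

\subsection{Robust PCA by a walk in the cube}

Call a coordinate of $u\in[-1,1]^n$ \emph{frozen} if it equals $\pm1$. Set
\[k=\lceil16\kappa\rceil m,\qquad \beta=\sqrt{18\kappa\alpha},\qquad A=I-Y/\tl,\qquad Q=A^\top A-16\beta^2I.\]
Thus $u^\top Qu\le0$ says that $\|Au\|\le4\beta\|u\|$. We may assume $\beta\le1/4$, since otherwise every unit vector satisfies Theorem~\ref{thm:pca}.

\begin{algorithm}[Top eigenvector by a walk]\label{alg:walk}\leavevmode

\noindent\textbf{Input:} The matrix $Y$.

\noindent\textbf{Operation:} Start at $u=0$. While fewer than $k$ coordinates are frozen:
\begin{enumerate}[noitemsep]
\item Find $w\ne0$ that vanishes on the frozen coordinates and has $w^\top Qw\le0$.
\item If $u^\top Qw>0$, replace $w$ by $-w$.
\item Replace $u$ by $u+sw$, for the largest $s>0$ such that $u+sw\in[-1,1]^n$.
\end{enumerate}

\noindent\textbf{Output:} The unit vector $\hat\varphi=u/\|u\|$.
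\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:pca}]
Let $M=I-X/\lambda_1$. By Fact~\ref{fact:spec}, with high probability
\begin{equation}\label{eq:M}
M\varphi=0,\qquad 0\preceq M\preceq2I,\qquad \|r\|^2\le2\kappa\,r^\top Mr\ \text{ for all }r\perp\varphi,
\end{equation}
and $M$ is within $n^{-1/4}\le\beta$ of $I-X/\tl$ in operator norm. Any set of at most $k+m$ indices is a union of at most $18\kappa$ sets of size at most $m$. So Lemma~\ref{lem:deloc}(a), or Lemma~\ref{lem:small}(a) if $\eps$ depends on $n$, gives
\begin{equation}\label{eq:flat}
\|\varphi_U\|\le\beta\qquad\text{whenever }|U|\le k+m.
\end{equation}
The rest of the proof is deterministic.

\medskip\noindent\textbf{Feasibility.}
In any round, let $U$ consist of $S$ and the frozen coordinates, and consider $w=\varphi-\varphi_U$. By~\eqref{eq:flat}, $\|w\|\ge3/4$. Since $Yw=Xw$,
\[\|Aw\|\le\|Mw\|+\beta=\|M\varphi_U\|+\beta\le3\beta\le4\beta\|w\|.\]
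So Step 1 always has a solution. Each round freezes a new coordinate, so there are at most $k$ rounds. A round changes $u^\top Qu$ by $2s\,u^\top Qw+s^2w^\top Qw\le0$. Hence the final vector satisfies $\|Au\|\le4\beta\|u\|$.

\medskip\noindent\textbf{Output guarantee.}
Write $u=\langle u,\varphi\rangle\varphi+r$ and $h=\sqrt{r^\top Mr}$. By~\eqref{eq:M}, $\|r\|\le\sqrt{2\kappa}\,h$ and $\|Mr\|\le\sqrt2\,h$. Since $Mr=Mu$ and $(Yu)_{\oS}=(Xu)_{\oS}$, we also have $\|(Mr)_{\oS}\|\le\|Au\|+\beta\|u\|\le5\beta\|u\|$. Splitting $\langle r,Mr\rangle$ over $\oS$ and $S$ gives
\[h^2\le5\beta\|u\|\,\|r\|+\|r_S\|\,\|Mr\|\le h\big(5\sqrt{2\kappa}\,\beta\|u\|+\sqrt2\,\|r_S\|\big).\]
Because $u$ lies in the cube, $\|r_S\|\le\sqrt m+\beta\|u\|$. Using $k\ge16\kappa m$, we obtain
\[\|r\|\le\sqrt{2\kappa}\,h\le10\kappa\beta\|u\|+2\sqrt\kappa\,\|r_S\|\le12\kappa\beta\|u\|+\tfrac12\sqrt k.\]
Finally, let $F$ be a set of $k$ frozen coordinates. Then $\sqrt k=\|u_F\|\le\beta\|u\|+\|r\|$ by~\eqref{eq:flat}. Substituting this above yields $\|r\|\le25\kappa\beta\|u\|$. Therefore
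\[1-\langle\hat\varphi,\varphi\rangle^2=\|r\|^2/\|u\|^2\le625\kappa^2\beta^2=O(\kappa^3\alpha).\]

\noindent\textbf{Runtime.}
In Step 1 we can take a bottom eigenvector of the unfrozen principal submatrix of $Q$, for a total time of $O(kn^3)=O(\kappa\eps n^4)$. To remove the constant $\kappa$, use block Gaussian elimination instead, which costs $O(n^{2.81})$ per round with Strassen's multiplication~\cite{Str69}.\footnote{Given a symmetric $H=\left(\begin{smallmatrix}H_1&J\\J^\top&H_2\end{smallmatrix}\right)$, split evenly, the routine returns $H^{-1}$ if $H\succ0$, and otherwise a witness $w\ne0$ with $w^\top Hw\le0$. Call it on $H_1$; a witness $a$ gives $w=(a,0)$. If there is none, call it on $H_2-J^\top H_1^{-1}J$; a witness $a$ gives $w=(-H_1^{-1}Ja,a)$. If again there is none, apply the block inversion formula. The cost is two half-size calls and $O(1)$ matrix products.} The total is then $O(n^3+\kappa\eps n^{3.81})$, which is $O(\eps n^4)$ for large $n$.
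\end{proof}

\subsection{Propagation of errors}

The following recursion handles both classes of iterations.

\begin{lemma}[Propagation]\label{lem:prop}
Suppose that $\|X\|_\op\le3\lambda$, and that $\ell,\xi_0,\dots,\xi_{T-1}\ge0$ satisfy $|b_t|\le9\lambda^2\ell$ and
\begin{equation}\label{eq:step}
\|y^{t+1}-x^{t+1}\|\le\ell\,\|(\ty^t-\tx^t)_{\oS}\|+\xi_t
\end{equation}
for all $0\le t<T$. Then
\[\|y^T-x^T\|\le4\ell\,(6\lambda\ell)^{T-1}\|\ty^0-\tx^0\|+\sum_{t=0}^{T-1}(6\lambda\ell)^{T-1-t}\xi_t.\]
\end{lemma}

\begin{proof}
Let $e_t=\|y^t-x^t\|$ and $R=3\lambda\ell$. For $t\ge1$, \eqref{eq:clean} gives $\|(\ty^t-\tx^t)_{\oS}\|\le3\lambda e_t+|b_{t-1}|e_{t-1}$. So $e_{t+1}\le Re_t+R^2e_{t-1}+\xi_t$, which implies
\[e_{t+1}+Re_t\le2R\,(e_t+Re_{t-1})+\xi_t.\]
Since $\lambda e_0\le\|\ty^0-\tx^0\|$, we start with $e_1+Re_0\le4\ell\|\ty^0-\tx^0\|+\xi_0$. Iterating proves the lemma.
\end{proof}

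\subsection{Robust AMP for expanding iterations}

\begin{lemma}[Trimming]\label{lem:trim}
For all $x,z\in\R^n$, we have $\|\trim(z)-x\|\le2\|(z-x)_{\oS}\|+3\|x\|_{(m)}$.
\end{lemma}

\begin{proof}
Let $D$ be the set of erased coordinates. The sets $S\setminus D$ and $D\setminus S$ have the same size, and the entries of $z$ on the second are at least as large in magnitude as those on the first. Hence $\|z_{S\setminus D}\|\le\|z_{D\setminus S}\|\le\|(z-x)_{\oS}\|+\|x\|_{(m)}$. Now apply the triangle inequality to
\[\trim(z)-x=(z-x)_{\overline{S\cup D}}+z_{S\setminus D}-x_{S\cup D}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
By Lemma~\ref{lem:trim}, \eqref{eq:step} holds with $\ell=2L$ and $\xi_t=3L\|\tx^t\|_{(m)}$. Also $|b_t|\le L\le9\lambda^2\ell$. So Lemma~\ref{lem:prop} gives
\begin{equation}\label{eq:exp}
\|y^T-x^T\|\le8L(12L\lambda)^{T-1}\sqrt\eta\,\|\tx^0\|+3L\sum_{t=0}^{T-1}(12L\lambda)^{T-1-t}\|\tx^t\|_{(m)}.
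\end{equation}
Expansion absorbs the powers of $\lambda$. Indeed, $\|x^T\|\ge c_1(c_2\lambda)^{T-1-t}\|\tx^t\|$ and $c_2\le1$, so
\begin{equation}\label{eq:absorb}
\lambda^{T-1-t}\|\tx^t\|\le\|x^T\|/(c_1c_2^{T})\qquad(0\le t<T).
\end{equation}
For constant $\eps$, combine these with Lemma~\ref{lem:deloc}(b) and $\sum_{j<T}(12L)^j\le2(12L)^{T-1}$ to get
\[\|y^T-x^T\|\le(12L)^{T-1}\big(8L\sqrt\eta+6L\sqrt\alpha\big)\frac{\|x^T\|}{c_1c_2^T},\]
which implies the claim. If $\eps$ depends on $n$, Lemma~\ref{lem:small}(b) bounds the sum in~\eqref{eq:exp} by $O(\sqrt{\kappa\alpha})(12L\lambda)^{T-1}\|\tx^0\|$, and we finish using~\eqref{eq:absorb} at $t=0$.
\end{proof}

\subsection{Robust AMP for controlled iterations}

\begin{proof}[Proof of Theorem~\ref{thm:con}]
Let $\Gamma=1600B^4c_1\log\frac1\eps$ and $\ell=\Gamma/\lambda$. We verify~\eqref{eq:step}. It is trivial at $t=0$ for the constant start, where $y^1=x^1$. In all other cases Fact~\ref{fact:se} applies, and $\sigma_t\le B$. We claim that all but $m$ indices $i$ satisfy
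\begin{equation}\label{eq:calm}
|f_t(z)-f_t(\tx^t_i)|\le\ell\,|z-\tx^t_i|\qquad\text{for every }z\in\R.
\end{equation}

If $\lambda^2\le1600B^2\log\frac1\eps$, then $B^2\lambda\le\ell$, so~\eqref{eq:calm} holds for every $i$.

Otherwise $\lambda\ge4$, so $\mu_t\ge\lambda/2$ and $\Pr[\sigma_t|Z|\ge\mu_t/10]\le2e^{-\lambda^2/(800B^2)}$. Fact~\ref{fact:se} gives weak convergence of the empirical distribution of $\tx^t_i-\mu_tv_i$ to the law of $\sigma_tZ$. So with high probability, the fraction of indices with $|\tx^t_i-\mu_tv_i|\ge\mu_t/10$ is at most $3e^{-\lambda^2/(800B^2)}$, which is at most $3\eps^2\le\eps$. Consider any other index $i$, and note that $\tx^t_i\in I_{v_i}$. If $z\in I_{v_i}$, then~\eqref{eq:calm} holds because $c_1/\lambda\le\ell$. If $z\notin I_{v_i}$, then $|z-\tx^t_i|\ge\mu_t/10\ge\lambda/20$, so the right side of~\eqref{eq:calm} is at least $\Gamma/20\ge2B$. This proves the claim.

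On $S$ and on the exceptional indices, each entry of $y^{t+1}-x^{t+1}$ has magnitude at most $2B$. Thus~\eqref{eq:step} holds with $\xi_t=2B\sqrt{2m}\le3B\sqrt{\eps n}$. We also have $|b_t|\le B^2\lambda\le9\lambda^2\ell$ and $\|\ty^0-\tx^0\|\le\lambda\sqrt{\eta n}$. By Lemma~\ref{lem:prop},
\[\|y^T-x^T\|\le(6\Gamma)^{T-1}\big(4\Gamma\sqrt{\eta n}+6B\sqrt{\eps n}\big)\le(6\Gamma)^T\sqrt{\max(\eps,\eta)\,n}.\]
Squaring and using $n\le c_2\|x^T\|^2$ completes the proof.
\end{proof}

\begin{thebibliography}{FVRS22}

\bibitem[AS04]{AS04}
A.~Ageev and M.~Sviridenko. Pipage rounding: a new method of constructing algorithms with proven performance guarantee. \emph{J. Comb. Optim.}, 8, 2004.

\bibitem[BF81]{BF81}
J.~Beck and T.~Fiala. ``Integer-making'' theorems. \emph{Discrete Appl. Math.}, 3, 1981.

\bibitem[BHX23]{BHX23}
Z.~Bao, Q.~Han, and X.~Xu. A leave-one-out approach to approximate message passing. arXiv:2312.05911, 2023.

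\bibitem[BJK15]{BJK15}
K.~Bhatia, P.~Jain, and P.~Kar. Robust regression via hard thresholding. In \emph{NeurIPS}, 2015.

\bibitem[CDF09]{CDF09}
M.~Capitaine, C.~Donati-Martin, and D.~F\'eral. The largest eigenvalues of finite rank deformation of large Wigner matrices: convergence and nonuniversality of the fluctuations. \emph{Ann. Probab.}, 37, 2009.

\bibitem[FVRS22]{FVRS22}
O.~Feng, R.~Venkataramanan, C.~Rush, and R.~Samworth. A unifying tutorial on approximate message passing. \emph{Found. Trends Mach. Learn.}, 15, 2022.

\bibitem[IS24]{IS24}
M.~Ivkov and T.~Schramm. Semidefinite programs simulate approximate message passing robustly. In \emph{STOC}, 2024.

\bibitem[IS25]{IS25}
M.~Ivkov and T.~Schramm. Fast, robust approximate message passing. In \emph{STOC}, 2025. arXiv:2411.02764.

\bibitem[IS26]{IS26}
M.~Ivkov and T.~Schramm. Easy, robust approximate message passing for planted spike models. arXiv:2606.00500, 2026.

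\bibitem[KY13]{KY13}
A.~Knowles and J.~Yin. The isotropic semicircle law and deformation of Wigner matrices. \emph{Comm. Pure Appl. Math.}, 66, 2013.

\bibitem[LM15]{LM15}
S.~Lovett and R.~Meka. Constructive discrepancy minimization by walking on the edges. \emph{SIAM J. Comput.}, 44, 2015.

\bibitem[MV21]{MV21}
A.~Montanari and R.~Venkataramanan. Estimation of low-rank matrices via approximate message passing. \emph{Ann. Statist.}, 49, 2021.

\bibitem[Str69]{Str69}
V.~Strassen. Gaussian elimination is not optimal. \emph{Numer. Math.}, 13, 1969.

\end{thebibliography}

\appendix

\section{Delocalization for a Vanishing Corruption Rate}\label{app}

The corruption model of~\cite{IS26} lets $\eps$ be nearly as small as $n^{-1/2}$. Delocalization is derived there, as in Lemma~\ref{lem:deloc}, from a limit theorem with no rate, which applies to constant $\eps$. The following substitute covers the whole range.

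\begin{lemma}\label{lem:small}
Let $n^{-1/2}\le\eps\le1/3$. With high probability:
\begin{enumerate}[label=(\alph*),noitemsep]
\item if $\lambda>1$, then $\|\varphi\|_{(m)}\le\sqrt\alpha$;
\item if the iteration is expanding, then $\|\tx^t\|_{(m)}\le O(\sqrt{\kappa\alpha})\,(4L\lambda)^t\|\tx^0\|$ for all $0\le t<T$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\zeta_1,\dots,\zeta_m$ are independent and $\E e^{\zeta_i^2/s^2}\le2$, then Markov's inequality and $\binom nm\le(2e/\eps)^m$ give
\begin{equation}\label{eq:tail}
\Pr\Big[\sum_i\zeta_i^2>4s^2m\log\tfrac1\eps\Big]\le(2\eps^4)^m\le2^{-m}\binom nm^{-1}.
\end{equation}
We may therefore take a union bound over all sets of size $m$. In particular, for a standard Gaussian vector $g$ independent of $v$, both $\|v\|_{(m)}^2$ and $\|g\|_{(m)}^2$ are $O(\sigma^2\eps n\log\frac1\eps)$ with high probability.

\medskip\noindent\textbf{Part (a).}
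Given $v$, the law of $X$ is invariant under orthogonal maps that fix $v$. So the direction of the component of $\varphi$ orthogonal to $v$ is distributed as that of $g'=g-\langle g,v\rangle v/\|v\|^2$. With high probability $v$, $g$ and $g'$ all have norm $(1+o(1))\sqrt n$, and $\|g'\|_{(m)}\le\|g\|_{(m)}+2\|v\|_{(m)}$. The triangle inequality gives (a) when $C_0$ is large enough.

\medskip\noindent\textbf{Part (b).}
For each set $U$ of size $m$, let $X^U$ be $X$ with the rows and columns in $U$ set to zero. Let $z^t,\tz^t$ be the iterates of~\eqref{eq:amp} on $X^U$, with the same coefficients $b_t$. For the constant start, use $\tz^0=\tx^0_{\overline U}$ and $z^0=0$. For the spectral start, use both choices $\tz^0=\lambda z^0=\pm\lambda\sqrt n\,\varphi^U$, where $\varphi^U$ is a top unit eigenvector of the submatrix $X_{\overline U,\overline U}$, padded with zeros. Since $f_t(0)=0$, all these iterates vanish on $U$. It therefore suffices to bound $\Delta_t=\|\tx^t-\tz^t\|$, for every $U$ and one of the signs. Write $N=\|\tx^0\|$ and $R=4L\lambda$, and note that $L^2\le R^2/8$.

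First, $\Delta_0\le4\sqrt{\kappa\alpha}\,N$. This is clear for the constant start. For the spectral start, $\varphi^U$ minimizes $w^\top Mw$ over unit vectors vanishing on $U$, where $M$ satisfies~\eqref{eq:M}. The minimum is at most $4\alpha$: if $\alpha\le1/2$, test the direction $\varphi-\varphi_U$ using (a), and otherwise use $M\preceq2I$. So $1-\langle\varphi^U,\varphi\rangle^2\le8\kappa\alpha$, which gives the bound for one sign.

Next, $\lambda\|z^t\|\le R^tN$. This is immediate for $t\le1$, and then follows from $\|z^{t+1}\|\le\frac34R\|z^t\|+\frac18R^2\|z^{t-1}\|$. Conditioned on $v$ and $G_{\overline U,\overline U}$, the vector $z^t$ is fixed, and the entries of $Gz^t$ on $U$ are independent $N(0,\|z^t\|^2/n)$. By~\eqref{eq:tail}, with high probability, for all $U$, all $t$ and both signs,
\[\|(X-X^U)z^t\|=\|(Xz^t)_U\|\le\tfrac\lambda n\|v_U\|\,\|v\|\,\|z^t\|+\|(Gz^t)_U\|\le O(\sqrt\alpha)\,R^tN.\]
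Subtracting the two recursions now gives $\Delta_1\le2R\Delta_0+O(\sqrt\alpha)RN$ and
\[\Delta_t\le\tfrac34R\,\Delta_{t-1}+\tfrac18R^2\Delta_{t-2}+O(\sqrt\alpha)\,R^tN\qquad(t\ge2).\]
As $\frac34+\frac18<1$, induction yields $\Delta_t\le O(\sqrt{\kappa\alpha})\,R^tN$.
\end{proof}

\end{document}
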